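# A short proof of the Fan–Liao–Ma formula for frequencies of partial quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Liao and Ma determined the Hausdorff dimension of the set of continued fractions with prescribed digit frequencies. We give a short proof of their theorem in full generality, using only textbook results. The upper bound, which is the difficult half, comes from a countable family of covers, each estimated by one geometric series.

## 1. Introduction

Let $X=(0,1)\setminus\mathbb Q$. Write $x=[a_1(x),a_2(x),\dots]$ for the continued fraction of $x\in X$, and let $Tx=1/x \bmod 1$ be the Gauss map. For a finite word $w$ over $\mathbb N=\{1,2,\dots\}$, let $I(w)$ be the set of $x\in X$ whose expansion begins with $w$. Fix a probability vector $p=(p_j)_{j\ge1}$ and put

$$E_p=\Big\{x\in X:\ \lim_{n\to\infty}\tfrac1n\#\{i\le n:a_i(x)=j\}=p_j\ \text{ for all } j\Big\}.$$

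For a $T$-invariant probability measure $\mu$, let $h_\mu$ be its entropy and $\lambda_\mu=2\int|\log x|\,d\mu$ its Lyapunov exponent. Let $\mathcal N(p)$ be the set of ergodic $\mu$ with $\lambda_\mu<\infty$ and $\mu(I(j))=p_j$ for all $j$. Put

$$D=\sup_{\mu\in\mathcal N(p)}\frac{h_\mu}{\lambda_\mu},\qquad \sup\emptyset=0.$$

It makes no difference whether the measures are taken on $X$ or on $[0,1)$. Indeed, $\lambda_\mu<\infty$ forces $\mu\{0\}=0$, and invariance then gives the rationals measure zero.

**Theorem** (Fan–Liao–Ma [8]). *For every probability vector $p$,*
$$\dim_H E_p=\max\{1/2,\ D\}.$$

### Previous work

Assuming $\sum p_j\log j<\infty$, Kinney and Pitcher [12] bounded $\dim_HE_p$ below by the dimension of the Bernoulli measure. Billingsley and Henningsen [2] improved this bound to $D$.

The proof of the upper bound in [8] deletes the large digits and counts words of given empirical entropy. It then applies estimates from [2] to multi-step Markov measures on truncated alphabets. Finally it passes to a weak\* limit in the alphabet size and the Markov order. This last step needs upper semicontinuity of entropy and ergodicity of the limit.

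Fan, Jordan, Liao and Rams [7] gave a second proof, valid for general expanding maps with infinitely many full branches, with the supremum taken over invariant measures. They first prove a variational formula in which the constraints hold only approximately. Its lower bound comes from concatenating a sequence of measures. They then make the constraints exact, using a semicontinuity theorem for $h_\mu/\lambda_\mu$.

Rush [13] extends this two-stage method to countable Markov maps. Jaerisch and Takahasi [10] prove the approximate formula for non-uniformly expanding maps by thermodynamic formalism. The symbolic and Lüroth analogues are in [9].

### What is new

The theorem is not new. Our contribution is a simpler proof, which rests on two changes to the upper bound.

1. **We take the limit before building an invariant measure.** We fix one block length $k$ and take a limit of the empirical $k$-block distributions of a single point of $E_p$. Independent blocks with this limit law give a measure that is ergodic and has exactly the frequencies $p$. So we need no approximate variational formula, no limit of invariant measures, and no semicontinuity of $h_\mu$.

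2. **The cover may depend on the point.** Each point is caught by a finitely supported rational weight on blocks, and there are only countably many such weights. So we need no counting of words, no deletion of digits, and no pressure function.

Zero frequencies need no separate treatment, and the case $\sum p_j\log j=\infty$ takes one line. Both lower bounds follow from one short lemma. We use no result of [2], [7–10], [12] or [13].

Several ingredients are classical. Sorting points by limits of their empirical measures goes back to Bowen [3]. Step 1 below is Chernoff's exponential bound, in the spirit of Billingsley [1]. Step 4 is a truncated form of the Donsker–Varadhan formula for relative entropy. The block construction in Lemma 1 is standard; see [7, §3.1]. The idea of placing large digits at square positions is from [8].

## 2. Standard facts

**Continued fractions.** For $w=a_1\dots a_n$, let $P_i/q_i$ be the convergents of $[a_1,\dots,a_n]$, and put $r(w)=q_n^{-2}$. The inverse branch of $T^n$ that maps $X$ onto $I(w)$ is

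$$\varphi_w(y)=\frac{P_n+P_{n-1}y}{q_n+q_{n-1}y},\qquad |\varphi_w'(y)|=(q_n+q_{n-1}y)^{-2}\qquad(0\le y\le1);$$

see [11]. Since $q_{n-1}\le q_n$,

$$\tfrac14r(w)\le|\varphi_w'(y)|\le r(w)=|\varphi_w'(0)|.\tag{1}$$

The recursion $q_n=a_nq_{n-1}+q_{n-2}$ gives $q_n^2\ge2^{n-1}$. Together with (1) and the chain rule for $\varphi_{uv}=\varphi_u\circ\varphi_v$, this yields

$$\operatorname{diam}I(w)\le r(w)\le2^{1-n},\qquad \tfrac14r(u)r(v)\le r(uv)\le r(u)r(v).\tag{2}$$

A single digit $a$ has $r(a)=a^{-2}$, so

$$\sum_{w\in\mathbb N^k}r(w)^t\le\Big(\sum_{a\ge1}a^{-2t}\Big)^k<\infty\qquad\text{for }t>1/2.\tag{3}$$

When $w$ consists of the first $n$ digits of $x$, we write $I_n(x)=I(w)$ and $r_n(x)=r(w)$. Since $|T'(x)|=x^{-2}$, (1) also gives

$$\log\frac1{r_n(x)}\le\sum_{i=0}^{n-1}2|\log T^ix|\le\log\frac4{r_n(x)}.\tag{4}$$

**Entropy.** Write $H(\nu)=-\sum_w\nu(w)\log\nu(w)$ for a probability vector $\nu$, with $0\log0=0$. Write $H_\mu(a_1,\dots,a_n)$ for the entropy of the law of $(a_1,\dots,a_n)$ under $\mu$. From $\log z\le z$ we get

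$$\alpha\log(\alpha/\beta)\ge-\beta\qquad(\alpha\ge0,\ \beta>0).\tag{5}$$

Take $\alpha=\mu(I(j))$ and $\beta=j^{-2}$, and sum over $j$. As $|\log x|\ge\log j$ on $I(j)$, this gives $H_\mu(a_1)\le\lambda_\mu+\sum j^{-2}$. Thus the generating partition $\{I(j)\}$ has finite entropy whenever $\lambda_\mu<\infty$.

Besides Birkhoff's ergodic theorem, we use three textbook results.

* **Kolmogorov–Sinai** [5]. If $\mu$ is invariant and $H_\mu(a_1)<\infty$, then $h_\mu=\lim_n\frac1nH_\mu(a_1,\dots,a_n)$.
* **Shannon–McMillan–Breiman** [4, 5]. If $\mu$ is also ergodic, then $-\frac1n\log\mu(I_n(x))\to h_\mu$ for $\mu$-almost every $x$.
* **Mass distribution principle** [6, Proposition 2.3]. Let $m$ be a Borel probability measure and $E$ a Borel set with $m(E)=1$. If $\liminf_{\rho\to0}\log m(B(x,\rho))/\log\rho\ge d$ for $m$-almost every $x$, then $\dim_HE\ge d$.

## 3. The upper bound

For a probability vector $\nu$ on $\mathbb N^k$, put

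$$L(\nu)=\sum_w\nu(w)\log\frac1{r(w)}.$$

By (2), $(k-1)\log2\le L(\nu)\le\infty$.

**Lemma 1.** *If the $k$ one-digit marginals of $\nu$ average to $p$, and $L(\nu)<\infty$, then*
$$H(\nu)\le D\,\big(L(\nu)+\log4\big).$$

*Proof.* Let $m$ be the law of a continued fraction whose successive blocks of $k$ digits are independent with law $\nu$. It is invariant and ergodic for $T^k$. Hence

$$\mu=\frac1k\sum_{i=0}^{k-1}m\circ T^{-i}$$

is $T$-invariant. It is ergodic, because $T^{-1}B=B$ implies $\mu(B)=m(B)\in\{0,1\}$. By hypothesis $\mu(I(j))=p_j$. Integrating (4) with $n=k$ against $m$ gives $k\lambda_\mu\le L(\nu)+\log4$. So $\mu\in\mathcal N(p)$.

Any $nk$ consecutive digits contain at least $n-1$ whole blocks. By concavity of $H$,

$$H_\mu(a_1,\dots,a_{nk})\ge\frac1k\sum_{i=0}^{k-1}H_m(a_{i+1},\dots,a_{i+nk})\ge(n-1)H(\nu).$$

Dividing by $n$ and letting $n\to\infty$ gives $H(\nu)\le kh_\mu\le Dk\lambda_\mu\le D(L(\nu)+\log4)$. ∎

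Let $s$ be a real number with $s>\max\{1/2,D\}$. We show that the Hausdorff measure $\mathcal H^s(E_p)$ is zero. Fix $k$ with

$$(s-D)(k-1)>2D+1,\tag{6}$$

and cut the expansion of each $x\in X$ into successive blocks $w_1(x),w_2(x),\ldots\in\mathbb N^k$.

**Step 1: countably many null sets.** Let $\mathcal F$ be the set of finitely supported functions $f:\mathbb N^k\to\mathbb Q$ such that

$$\theta_f:=\sum_{w\in\mathbb N^k}e^{f(w)}r(w)^s<1.$$

This set is countable. For $f\in\mathcal F$, put

$$Y_f=\{x\in X:\ f(w_1(x))+\dots+f(w_n(x))\ge0\text{ for infinitely many }n\}.$$

For every $N$, the set $Y_f$ is covered by the cylinders $I(w_1\dots w_n)$ with $n\ge N$ and $\sum_{i\le n}f(w_i)\ge0$. By (2), the $s$-th powers of their diameters sum to at most

$$\sum_{n\ge N}\ \sum_{w_1,\dots,w_n\in\mathbb N^k}\ \prod_{i=1}^ne^{f(w_i)}r(w_i)^s=\sum_{n\ge N}\theta_f^{\,n}.$$

This tends to $0$ as $N\to\infty$, so $\mathcal H^s(Y_f)=0$.

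It remains to show that each $x\in E_p$ lies in some $Y_f$. Fix $x\in E_p$.

**Step 2: a limit law for the blocks of $x$.** Let $\nu_n(w)=\frac1n\#\{i\le n:w_i(x)=w\}$. The mass of $\nu_n$ outside the finite set $\{1,\dots,J\}^k$ is at most

$$\tfrac1n\#\{i\le nk:a_i(x)>J\}.$$

As $n\to\infty$ this bound tends to $k(1-\sum_{j\le J}p_j)$, which is small for large $J$. So $(\nu_n)$ is tight, and a subsequence converges in $\ell^1$ to a probability vector $\nu$ on $\mathbb N^k$.

The marginals of $\nu_n$ average to the empirical distribution of $a_1(x),\dots,a_{nk}(x)$. Hence the marginals of $\nu$ average to $p$.

**Step 3: an entropy inequality.** We claim that

$$S:=\sum_w\nu(w)\log\frac{\nu(w)}{r(w)^s}>\log2.\tag{7}$$

By (5) and (3) the negative terms are summable, so $S$ is well defined in $(-\infty,\infty]$.

If $L(\nu)<\infty$, then Lemma 1 and (6) give

$$S=sL(\nu)-H(\nu)\ge(s-D)L(\nu)-D\log4\ge\big((s-D)(k-1)-2D\big)\log2>\log2.$$

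If $L(\nu)=\infty$, pick $t\in(1/2,s)$ and apply (5) with $\alpha=\nu(w)$ and $\beta=r(w)^t$. By (3),

$$S\ge(s-t)L(\nu)-\sum_wr(w)^t=\infty.$$

**Step 4: the choice of $f$.** By (7) and (3), there is a finite set $F\subset\mathbb N^k$ with

$$\sum_{w\in F}\nu(w)\log\frac{\nu(w)}{r(w)^s}>\log2\qquad\text{and}\qquad\delta:=\frac12-\sum_{w\notin F}r(w)^s>0.$$

Put $f=0$ outside $F$. For $w\in F$, choose a rational $f(w)$ with

$$\frac{\nu(w)}2<e^{f(w)}r(w)^s<\frac{\nu(w)}2+\frac\delta{\#F}.$$

Then $\theta_f<\frac12+\delta+(\frac12-\delta)=1$, so $f\in\mathcal F$. Along the subsequence of Step 2,

$$\frac1n\sum_{i=1}^nf(w_i(x))=\sum_{w\in F}\nu_n(w)f(w)\ \longrightarrow\ \sum_{w\in F}\nu(w)f(w)\ \ge\ \sum_{w\in F}\nu(w)\log\frac{\nu(w)}{2r(w)^s}\ >\ 0.$$

Hence $x\in Y_f$.

Thus $E_p\subset\bigcup_{f\in\mathcal F}Y_f$, and $\mathcal H^s(E_p)=0$. This proves $\dim_HE_p\le\max\{1/2,D\}$. ∎

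## 4. The lower bound

**Lemma 2.** *Let $m$ be a Borel probability measure on $X$ with $m(E_p)=1$. If*
$$\liminf_{n\to\infty}\frac{\log m(I_n(x))}{\log r_{n+3}(x)}\ge d\qquad\text{for $m$-almost every }x,$$
*then $\dim_HE_p\ge d$.*

*Proof.* Write $x=\varphi_w(y)$, where $w$ consists of the first $n$ digits of $x$ and $y=T^nx=[a,b,\dots]$. Then $y>1/(a+1)$ and $1-y>1/(b+2)$. So $y$ is at distance more than $1/(3ab)$ from $0$ and from $1$.

By (1) and (2), the distance from $x$ to each endpoint of the interval $\varphi_w([0,1])$ exceeds

$$\frac{r_n(x)}{12ab}\ge\frac{r_{n+2}(x)}{12}=:\rho_n.$$

Hence $B(x,\rho_n)\cap X\subset I_n(x)$. The radii $\rho_n$ decrease to $0$, and for $\rho_{n+1}<\rho\le\rho_n$ we get

$$\frac{\log m(B(x,\rho))}{\log\rho}\ge\frac{\log m(I_n(x))}{\log(r_{n+3}(x)/12)}.$$

The mass distribution principle finishes the proof. ∎

**Proof that $\dim_HE_p\ge D$.** Let $\mu\in\mathcal N(p)$. Birkhoff's theorem gives $\mu(E_p)=1$. With (4), it also gives $-\frac1n\log r_n(x)\to\lambda_\mu\in(0,\infty)$ almost everywhere. By Shannon–McMillan–Breiman, $-\frac1n\log\mu(I_n(x))\to h_\mu$ almost everywhere. So Lemma 2 applies with $m=\mu$ and $d=h_\mu/\lambda_\mu$. ∎

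**Proof that $\dim_HE_p\ge1/2$.** Let $\xi_1,\xi_2,\dots$ be independent with law $p$. Let $m$ be the law of $x=[a_1,a_2,\dots]$, where the digits are independent and

* $a_n=\min\{\xi_n,n\}$ if $n$ is not a square;
* $a_n$ is uniform on $\{1,\dots,2^n\}$ if $n$ is a square.

For non-square $n>j$, we have $a_n=j$ exactly when $\xi_n=j$. The squares have density zero, so the strong law of large numbers gives $m(E_p)=1$.

Let $\sigma_n$ be the sum of the squares not exceeding $n$, so that $\sigma_n\sim n^{3/2}/3$. The square positions alone give $m(I_n(x))\le2^{-\sigma_n}$. By (2), almost surely

$$1/r_n(x)\le4^n(a_1\cdots a_n)^2\le4^n\,(n!)^2\,4^{\sigma_n}.$$

Therefore

$$\frac{\log m(I_n(x))}{\log r_{n+3}(x)}\ge\frac{\sigma_n\log2}{\sigma_{n+3}\log4+O(n\log n)}\longrightarrow\frac12,$$

and Lemma 2 applies with $d=1/2$. ∎

This completes the proof of the Theorem.

## 5. Two by-products

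**Convergence along a subsequence suffices.** Let $E_p^*\supset E_p$ be the set of $x$ whose digit frequencies all converge to $p$ along some sequence of times, which may depend on $x$. Rounding these times down to multiples of $k$ does not change the limits. So Step 2 can be run along the rounded sequence, and the other steps are unchanged. Hence $\dim_HE_p^*=\max\{1/2,D\}$.

**Ergodicity can be dropped from the definition of $D$.** Let $\mu$ be invariant, with $\lambda_\mu<\infty$ and $\mu(I(j))=p_j$ for all $j$. Put $\nu(w)=\mu(I(w))$ for $w\in\mathbb N^k$. By (4), $L(\nu)\le k\lambda_\mu$, so Lemma 1 gives

$$H_\mu(a_1,\dots,a_k)\le D(k\lambda_\mu+\log4).$$

Here $D\le1$ by the Theorem. Dividing by $k$ and letting $k\to\infty$ gives $h_\mu\le D\lambda_\mu$. So the proof yields both the ergodic form of the formula in [8] and the invariant form in [7].
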